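\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{{\boldsymbol G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lcl}{L^{\mathrm{cl}}}

\begin{document}

\title[Bounds on the Lieb-Thirring constants]
{An elementary proof of the Hundertmark-Laptev-Weidl bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Hundertmark-Laptev-Weidl
estimates on the Lieb-Thirring constants $L_{\gamma,d}$,
$1/2\le\gamma<3/2$, $d\in\N$, for operator-valued potentials. The sharp
inequality for $\gamma=3/2$, on which these estimates rest, is obtained
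by completing two squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\ge0$ and let $-\Delta-V$ be the corresponding Schr\"odinger
operator in $L^2(\R^d)$. Its negative eigenvalues obey the Lieb-Thirring
inequalities
\begin{equation}\label{LT}
\tr(-\Delta-V)_-^\gamma\le L_{\gamma,d}\int_{\R^d}V^{\gamma+\frac d2}\,dx\,,
\end{equation}
where $s_\pm=\max\{\pm s,0\}$. These were proved in \cite{LT} for
$\gamma>(1-d/2)_+$ and in \cite{W} for $\gamma=1/2$, $d=1$; see
\cite{FLW} for the history. By Weyl's asymptotic formula, $L_{\gamma,d}$
cannot be smaller than the classical constant
\begin{equation}\label{Lcl}
\Lcl_{\gamma,d}=\int_{\R^d}(1-|\xi|^2)_+^\gamma\,\frac{d\xi}{(2\pi)^d}\,.
\end{equation}

Hundertmark, Lieb and Thomas \cite{HLT} found the sharp value
$L_{1/2,1}=2\Lcl_{1/2,1}$, and Laptev and Weidl \cite{LW} showed that
$L_{\gamma,d}=\Lcl_{\gamma,d}$ for $\gamma\ge3/2$ and all $d$. For the
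exponents in between, Hundertmark, Laptev and Weidl
\cite[Theorem 4.1]{HLW} proved
\begin{equation}\label{HLW}
L_{\gamma,d}\le
\begin{cases}
2\Lcl_{\gamma,d}&\text{if $\gamma\ge1$ or $d=1$},\\
4\Lcl_{\gamma,d}&\text{if $1/2\le\gamma<1$ and $d\ge2$},
\end{cases}
\end{equation}
even for operator-valued potentials. For $\gamma\ge1$ the factor $2$ was
later reduced, see for instance \cite{DLL,FHJN}, most recently to
$2/\sqrt3$ by Read and Schulz \cite{RS}. The sharp constants for $d=1$
and $1/2<\gamma<3/2$ are determined in the preprints \cite{O1,O2}, for
scalar and for finite-matrix potentials.

For $d\ge2$, the bounds \eqref{HLW} and the improvements just mentioned
all depend on the theorem of Laptev and Weidl. Its original proof uses
scattering theory and trace formulae for matrix potentials. The simpler
proof of Benguria and Loss \cite{BL1} removes the eigenvalues
successively by commutation, using a matrix Riccati equation. Both treat
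finite matrices first and reach operator-valued potentials by
approximation.

Our aim is to prove \eqref{HLW} without assuming any eigenvalue
inequality (Theorem~\ref{main}). The main new step is in \S\ref{s32},
where the one-dimensional bound for $\gamma=3/2$ is read off from an
identity expressing its deficit as a sum of two squares. The calculation
handles any finite number of eigenvalues at once and applies directly to
operator-valued potentials. It needs no scattering theory, commutation
or smoothness of $V$.

The closest earlier arguments are the following. Read and Schulz
\cite{RS}, extending a one-function argument from \cite{BL2}, complete a
square built from the cumulative Gram matrix of an orthonormal family in
order to treat $\gamma=1$. The papers \cite{O1,O2} use a matrix path
joining $K$ to $-K$, where $-K^2$ is the diagonal matrix of eigenvalues.
Their path solves a nonlinear boundary value problem and is found by a
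degree argument. Our observation is that for $\gamma=3/2$ a weighted
cumulative Gram matrix is already a suitable path. We have not found the
resulting identity in the literature.

In \S\ref{s12} we prove the bound for $\gamma=1/2$. The underlying
ideas, induction on the number of eigenvalues and averaging with the
Cauchy distribution, belong to \cite{HLT,HLW}. We apply them directly to
trial functions, so that eigenvalues of Birman-Schwinger operators,
Ky Fan norms and majorization are no longer needed. The two remaining
steps are the usual liftings in $\gamma$ \cite{AL} and in $d$
\cite{Lap,LW}. They are included for completeness in \S\ref{sAL} and
\S\ref{smain}.

\section{Notation and preliminaries}\label{snot}

Throughout, $\G$ is a separable Hilbert space, and scalar products are
linear in the second argument. We write $\cK(\G)$ for the compact
operators on $\G$ and $|A|_2=(\tr A^*A)^{1/2}$ for the Hilbert-Schmidt
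norm.

Let $\gamma\ge1/2$ and $p=\gamma+d/2$. A measurable function
$V:\R^d\to\cK(\G)$ is called \emph{$\gamma$-admissible} if
\begin{equation}\label{adm}
V(x)\ge0\quad\text{a.e.}\qquad\text{and}\qquad
\int_{\R^d}\tr V^{\gamma+\frac d2}\,dx<\infty\,.
\end{equation}
(Weak and norm measurability agree, since $\cK(\G)$ is separable.) Such
a $V$ belongs to $L^p(\R^d,\cK(\G))$. We denote by $H=-\Delta-V$ the
operator in $L^2(\R^d,\G)$ with the quadratic form
\[
h[u]=\int_{\R^d}\big(\|\nabla u\|^2-\langle u,Vu\rangle\big)\,dx\,,
\qquad u\in H^1(\R^d,\G)\,.
\]

We recall why this makes sense. Since $p\ge1$ and $p>d/2$, the H\"older
and Sobolev inequalities give
\begin{equation}\label{Sob}
\int_{\R^d}|\langle u,Yu\rangle|\,dx\le C\,\|Y\|_{L^p}\|u\|_{H^1}^2\,,
\qquad Y\in L^p(\R^d,\cK(\G))\,.
\end{equation}
Simple functions $Y$ with bounded support and values of finite rank are
dense in this space, and their forms are compact on $H^1$ by Rellich's
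theorem. Hence the form of $V$ is compact on $H^1$. It follows that $h$
is closed and bounded below and that $H_-$ is compact. By \eqref{Sob},
$H$ depends continuously on $V\in L^p$ in the norm resolvent sense, with
a locally uniform lower bound. Thus $H_-$ depends continuously on $V$ in
norm.

For $d=1$ we list the negative eigenvalues of $H$, with multiplicities,
as
\[
-\kappa_1^2\le-\kappa_2^2\le\dots<0\,,\qquad\kappa_j>0\,,
\]
and fix corresponding orthonormal eigenfunctions $u_j$. Like all
elements of $H^1(\R,\G)$, they are bounded, locally absolutely
continuous and tend to zero at $\pm\infty$.

Finally, scaling in \eqref{Lcl} gives
\begin{equation}\label{phase}
\int_\R(s-\xi^2)_+^\gamma\,\frac{d\xi}{2\pi}
=\Lcl_{\gamma,1}\,s_+^{\gamma+\frac12}\,,\qquad s\in\R\,,
\end{equation}
and therefore, by Fubini's theorem,
\begin{equation}\label{prod}
\Lcl_{\gamma,d}=\Lcl_{\gamma,1}\,\Lcl_{\gamma+\frac12,d-1}\,,\qquad d\ge2\,.
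\end{equation}
We also note that $\Lcl_{1/2,1}=1/4$ and $\Lcl_{3/2,1}=3/16$.

\section{A sum of squares in the case $d=1$ and $\gamma=3/2$}\label{s32}

\begin{theorem}\label{t32}
Let $d=1$ and let $V$ be $3/2$-admissible. Then
\[
\sum_j\kappa_j^3\le\frac3{16}\int_\R\tr V^2\,dx\,.
\]
\end{theorem}

\begin{proof}
Take the first $N$ eigenvalues and put
$K=\diag(\kappa_1,\dots,\kappa_N)$. Let $\Psi(x):\C^N\to\G$ be the
operator with columns $\sqrt{\kappa_j}\,u_j(x)$, and set
\[
Q=\Psi^*\Psi\,,\qquad\rho=\Psi\Psi^*\,,\qquad
B(x)=K-2\int_{-\infty}^xQ(y)\,dy\,.
\]
Orthonormality of the $u_j$ gives $\int_\R Q\,dx=K$. Hence $B$ is a
bounded Hermitian $N\times N$ matrix function with
\[
B'=-2Q\,,\qquad B(-\infty)=K\,,\qquad B(+\infty)=-K\,.
\]
In particular, $(\tr BQ)'=\tr BQ'-2\tr Q^2$ and
$(\tr B^3)'=-6\tr B^2Q$. Since $\tr Q^2=\tr\rho^2$, we have almost
everywhere
\begin{align*}
|\Psi'-\Psi B|_2^2&=|\Psi'|_2^2-\tr BQ'+\tr B^2Q\\
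&=|\Psi'|_2^2-2\tr\rho^2-\Big(\tr BQ+\frac16\tr B^3\Big)'.
\end{align*}
All terms are integrable and $Q(\pm\infty)=0$, so
\[
\int_\R|\Psi'-\Psi B|_2^2\,dx
=\int_\R\big(|\Psi'|_2^2-2\tr\rho^2\big)\,dx+\frac13\tr K^3.
\]
Multiplying $h[u_j]=-\kappa_j^2$ by $\kappa_j$ and summing over $j\le N$,
we find
\[
\int_\R|\Psi'|_2^2\,dx=\int_\R\tr V\rho\,dx-\tr K^3.
\]
Moreover, $8\tr(V\rho-2\rho^2)=\tr V^2-|V-4\rho|_2^2$. The last three
equalities combine to
\begin{equation}\label{identity}
\frac3{16}\int_\R\tr V^2\,dx-\sum_{j=1}^N\kappa_j^3
=\frac32\int_\R|\Psi'-\Psi B|_2^2\,dx
+\frac3{16}\int_\R|V-4\rho|_2^2\,dx\,.
\end{equation}
The right side is nonnegative and $N$ is arbitrary.
\end{proof}

\noindent
\textbf{Remark.}
The weights $\sqrt{\kappa_j}$ are suggested by the formula
$V=4\sum\kappa_ju_j^2$ for scalar reflectionless potentials \cite{GGKM}.
For example, if $V=2\cosh^{-2}x$, then $\kappa_1=1$,
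$\Psi=(\sqrt2\cosh x)^{-1}$ and $B=-\tanh x$, and both squares in
\eqref{identity} vanish.

\section{The critical case $d=1$ and $\gamma=1/2$}\label{s12}

\subsection{The inequality and two lemmas}

\begin{theorem}\label{t12}
Let $d=1$ and let $V$ be $1/2$-admissible. Then
\[
\sum_j\kappa_j\le\frac12\int_\R\tr V\,dx\,.
\]
\end{theorem}

Put $W=V^{1/2}$. If $\phi\in L^2(\R,\G)$, then $W\phi\in L^1(\R,\G)$,
and for $\kappa\ge0$ we can define the real number
\[
q_\kappa[\phi]=\iint_{\R^2}e^{-\kappa|x-y|}
\big\langle W(x)\phi(x),W(y)\phi(y)\big\rangle\,dx\,dy\,.
\]
We shall build an orthonormal family by alternating two operations. The
first adds a function and is the elementary half of the Birman-Schwinger
principle. The second lowers $\kappa$ and uses the averaging from
\cite[\S3]{HLW}.

\begin{lemma}\label{add}
Suppose that $H$ has at least $n$ negative eigenvalues, and let
$\phi_1,\dots,\phi_{n-1}\in L^2(\R,\G)$. Then there is a unit vector
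$\phi_n$, orthogonal to these functions, with
$q_{\kappa_n}[\phi_n]\ge2\kappa_n$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_n$ and equip $H^1(\R,\G)$ with the scalar product
\[
a[f,g]=\int_\R\big(\langle f',g'\rangle+\kappa^2\langle f,g\rangle\big)\,dx\,.
\]
By counting dimensions, there is a nonzero $u$ in the span of
$u_1,\dots,u_n$ such that $Wu$ is orthogonal to
$\phi_1,\dots,\phi_{n-1}$. The inequality $h[u]\le-\kappa^2\|u\|^2$
means that $a[u,u]\le\|Wu\|^2$. So $Wu\ne0$, and we may normalize $u$ so
that $\phi_n=Wu$ is a unit vector.

The function $f=(2\kappa)^{-1}e^{-\kappa|\cdot|}*(W\phi_n)$ belongs to
$H^1$ and is a weak solution of $-f''+\kappa^2f=W\phi_n$. Testing this
equation with $u$ and with $f$ gives $a[f,u]=1$ and
$a[f,f]=q_\kappa[\phi_n]/(2\kappa)$. Hence
$1\le a[f,f]\,a[u,u]\le q_\kappa[\phi_n]/(2\kappa)$.
\end{proof}

\begin{lemma}\label{lower}
Let $0\le\kappa\le\mu$ and $\phi_1,\dots,\phi_n\in L^2(\R,\G)$. Then for
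some $\xi\in\R$
\[
\sum_{j=1}^nq_\kappa[e^{i\xi x}\phi_j]\ge\sum_{j=1}^nq_\mu[\phi_j]\,.
\]
\end{lemma}

\begin{proof}
We may assume that $t=\mu-\kappa>0$. The formula
\[
e^{-t|x-y|}=\int_\R e^{i\xi(y-x)}\,\frac{t\,d\xi}{\pi(\xi^2+t^2)}
\]
and Fubini's theorem show that the right side of the asserted inequality
is the mean of its left side with respect to a probability measure in
$\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t12}}

We claim that, whenever $H$ has at least $n$ negative eigenvalues, there
are orthonormal $\phi_1,\dots,\phi_n$ with
\begin{equation}\label{ind}
\sum_{j=1}^nq_{\kappa_n}[\phi_j]\ge2\sum_{j=1}^n\kappa_j\,.
\end{equation}
For $n=1$ this is Lemma~\ref{add}. Given such a family of $n-1$
functions, use Lemma~\ref{lower} to replace $q_{\kappa_{n-1}}$ by
$q_{\kappa_n}$; the common factor $e^{i\xi x}$ preserves orthonormality.
Then add $\phi_n$ by Lemma~\ref{add}. This proves the claim.

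One more use of Lemma~\ref{lower} replaces $q_{\kappa_n}$ by $q_0$ in
\eqref{ind}. Let $\{e_k\}$ be an orthonormal basis of $\G$. Since
$q_0[\phi]=\|\int W\phi\,dx\|_\G^2$, Bessel's inequality in $L^2(\R,\G)$
yields
\[
2\sum_{j=1}^n\kappa_j
\le\sum_k\sum_{j=1}^n\big|\langle We_k,\phi_j\rangle_{L^2}\big|^2
\le\sum_k\|We_k\|_{L^2}^2=\int_\R\tr V\,dx\,.
\]
As $n$ is arbitrary, the theorem follows.\qed

\subsection{Higher moments}\label{sAL}

Put $r(\gamma)=2$ for $1/2\le\gamma<3/2$ and $r(\gamma)=1$ for
$\gamma\ge3/2$. The argument of Aizenman and Lieb \cite{AL} extends
Theorems~\ref{t32} and~\ref{t12} as follows.

\begin{corollary}\label{cor}
Let $d=1$, $\gamma\ge1/2$, and let $V$ be $\gamma$-admissible. Then
\[
\tr H_-^\gamma\le r(\gamma)\,\Lcl_{\gamma,1}
\int_\R\tr V^{\gamma+\frac12}\,dx\,.
\]
\end{corollary}

\begin{proof}
Let $\sigma=1/2$ if $\gamma<3/2$ and $\sigma=3/2$ otherwise, so that
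$r(\sigma)=r(\gamma)$. The case $\gamma=\sigma$ has been proved. If
$\gamma>\sigma$, then by scaling there is a constant $c>0$ such that
\begin{equation}\label{beta}
s_+^\gamma=c\int_0^\infty(s-t)_+^\sigma\,t^{\gamma-\sigma-1}\,dt\,,
\qquad s\in\R\,.
\end{equation}
For $t>0$ the potential $(V-t)_+$ is $\sigma$-admissible, because
$(s-t)_+^{\sigma+1/2}\le t^{\sigma-\gamma}s^{\gamma+1/2}$ for $s\ge0$.
Since $H+t\ge-d^2/dx^2-(V-t)_+$, the min-max principle, the case
$\gamma=\sigma$ and \eqref{phase} give
\[
\tr(H+t)_-^\sigma\le r(\sigma)\iint_{\R^2}
\tr\big(V(x)-\xi^2-t\big)_+^\sigma\,\frac{dx\,d\xi}{2\pi}\,.
\]
Integrate this against $c\,t^{\gamma-\sigma-1}dt$, apply \eqref{beta} to
the eigenvalues on both sides, and use \eqref{phase} once more.
\end{proof}

\section{Estimates on the constants $L_{\gamma,d}$ for all $d\in\N$}
\label{smain}

From now on $L_{\gamma,d}$ is the least constant such that
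\[
\tr(-\Delta-V)_-^\gamma\le
L_{\gamma,d}\int_{\R^d}\tr V^{\gamma+\frac d2}\,dx
\]
for every $\G$ and every $\gamma$-admissible $V$.

\begin{theorem}\label{main}
For all $\gamma\ge1/2$ and $d\in\N$,
\begin{equation}\label{all}
L_{\gamma,d}\le\Lcl_{\gamma,d}\prod_{k=0}^{d-1}r\Big(\gamma+\frac k2\Big)\,.
\end{equation}
In particular,
\begin{alignat*}{3}
L_{\gamma,d}&\le2\Lcl_{\gamma,d}&\qquad&\text{for }1\le\gamma<3/2\,,&\quad&d\in\N\,,\\
L_{\gamma,d}&\le2\Lcl_{\gamma,d}&&\text{for }1/2\le\gamma<3/2\,,&&d=1\,,\\
L_{\gamma,d}&\le4\Lcl_{\gamma,d}&&\text{for }1/2\le\gamma<1\,,&&d\ge2\,.
\end{alignat*}
\end{theorem}

\noindent
\textbf{Remark.}
These are the three bounds of \cite[Theorem 4.1]{HLW}, where the
potential is written with the opposite sign. The hypothesis
$\tr V\in L^{\gamma+d/2}(\R^d)$ made there implies \eqref{adm}, since
$\tr V^p\le(\tr V)^p$ for $p\ge1$. For $\gamma\ge3/2$ the product in
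\eqref{all} equals one, so the bound of Laptev and Weidl is obtained as
well.

\begin{proof}[Proof of Theorem~\ref{main}]
We follow \cite{LW} and use induction on $d$, for all $\gamma\ge1/2$ at
once. The case $d=1$ is Corollary~\ref{cor}. Let $d\ge2$, let $V$ be
$\gamma$-admissible, and write $x=(x_1,x')\in\R\times\R^{d-1}$. For
almost every $x_1$ the potential $V(x_1,\cdot)$ is
$(\gamma+\frac12)$-admissible on $\R^{d-1}$. By \S\ref{snot},
\[
\widetilde V(x_1)=\big(-\Delta_{x'}-V(x_1,\cdot)\big)_-
\]
is a compact nonnegative operator on
$\widetilde\G=L^2(\R^{d-1},\G)$. It depends continuously on
$V(x_1,\cdot)\in L^{\gamma+d/2}$, hence measurably on $x_1$. Moreover,
\begin{equation}\label{slice}
\int_\R\tr\widetilde V^{\gamma+\frac12}\,dx_1
\le L_{\gamma+\frac12,d-1}\int_{\R^d}\tr V^{\gamma+\frac d2}\,dx\,.
\end{equation}
The right side is finite by the induction hypothesis, so $\widetilde V$
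is $\gamma$-admissible on $\R$.

Every $u\in H^1(\R^d,\G)$ belongs to $H^1(\R,\widetilde\G)$ and
satisfies
\[
h[u]\ge\int_\R\Big(\|\partial_1u\|_{\widetilde\G}^2
-\langle u,\widetilde Vu\rangle_{\widetilde\G}\Big)\,dx_1\,.
\]
The min-max principle and Corollary~\ref{cor} therefore give
\[
\tr H_-^\gamma\le\tr\Big(-\frac{d^2}{dx_1^2}-\widetilde V\Big)_-^\gamma
\le r(\gamma)\,\Lcl_{\gamma,1}
\int_\R\tr\widetilde V^{\gamma+\frac12}\,dx_1\,.
\]
Together with \eqref{slice} this shows that
$L_{\gamma,d}\le r(\gamma)\Lcl_{\gamma,1}L_{\gamma+1/2,d-1}$. Now
\eqref{all} follows from the induction hypothesis and \eqref{prod}.

A factor in \eqref{all} equals $2$ only when $\gamma+k/2<3/2$. There is
at most one such factor if $\gamma\ge1$ or $d=1$, and there are at most
two in any case. This gives the three stated bounds.
\end{proof}

\end{document}
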